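\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{Dproblem}{Ditor's Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\addM}{\operatorname{add}(\mathcal M)}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}
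\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bB}{\mathbb B}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title{Ditor's problem, measure and category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ditor asked whether there is a $3$-ladder of cardinality $\aleph_2$. Notaro recently obtained a negative answer in a model of $\mathsf{CH}$. We show that the negative answer is compatible with an arbitrarily large continuum, and we determine its relation to the covering numbers of measure and category. From a measurable cardinal, we force that $\covM=2^{\aleph_0}$ is as large as desired while every lower finite lattice of finite breadth has cardinality at most $\aleph_1$. This answers a question of Notaro. We prove that there is no $3$-ladder of cardinality $\aleph_2$ after a Sacks, Silver, Miller, Laver, Mathias or random iteration of Mahlo length, even if any number of random reals is added afterwards. Thus neither covering number gives a positive answer on its own, however large it is. Together they do: if both are at least $\aleph_n$, then there is an $(n+1)$-ladder of cardinality $\aleph_n$.
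\end{abstract}

\subjclass[2020]{Primary 03E35, Secondary 03E05, 03E17, 03E55, 06A07}
\keywords{ladder, breadth, Ditor's problem, covering number, Martin's Axiom, pseudo-product}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A lattice is \emph{lower finite} if its principal ideals are finite. It is an \emph{$n$-ladder} if, in addition, no element has more than $n$ lower covers. Ditor \cite{Dit} proved that an $n$-ladder has breadth at most $n$, and that a lower finite lattice of breadth at most $n$ has at most $\aleph_{n-1}$ elements. He showed that ladders attain this bound for $n\le 2$ and left the other cases open.

\begin{Dproblem}
Is there a $3$-ladder of cardinality $\aleph_2$? More generally, is there an $(n+1)$-ladder of cardinality $\aleph_n$ for each $n$?
\end{Dproblem}

Wehrung \cite{Weh} obtained a $3$-ladder of cardinality $\aleph_2$ from a morass, and also from a fragment of Martin's Axiom. Notaro obtained ladders of every size $\aleph_n$ from squares \cite{NotS}, and from Martin's Axiom for the Cohen posets $\Add(\omega,\omega_m)$ \cite{NotM}. He then settled the problem in \cite{NotD}: once a Mahlo cardinal is L\'evy collapsed to $\aleph_2$, there is no lower finite lattice of breadth $3$ and cardinality $\aleph_2$. The Mahlo cardinal is necessary, and this conclusion rules out $(n+1)$-ladders of cardinality $\aleph_n$ for all $n\ge2$.

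The L\'evy model satisfies $\mathsf{CH}$, whereas the most familiar ways of enlarging the continuum produce ladders. It is therefore natural to ask whether a negative answer requires the continuum, or one of its cardinal characteristics, to be small. The borderline case is singled out in \cite[Question 2]{NotM}. Martin's Axiom for $\aleph_1$ dense subsets of $\Add(\omega,\omega_1)$ yields a $3$-ladder of cardinality $\aleph_2$. Does the same axiom for a single Cohen real, that is, $\covM>\aleph_1$, already do so?

Our main theorem says that it does not. In fact no lower bound on $\covM$ is enough, even if an arbitrary finite breadth is allowed.

\begin{maintheorem}\label{thm:A}
Let $\kappa$ be measurable and let $\lambda=\lambda^{\aleph_0}\ge\kappa$. There is a $\kappa$-cc forcing which preserves $\omega_1$ and forces that $\kappa=\aleph_2$, that $\covM=2^{\aleph_0}=\lambda$, and that every lower finite lattice of finite breadth has cardinality at most $\aleph_1$.
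\end{maintheorem}

In particular, Martin's Axiom for countable posets holds in this model. The forcing is the product of the L\'evy collapse with the pseudo-product of Cohen forcing introduced by Fuchino, Shelah and Soukup \cite{FSS}.

The Sacks iteration of Mahlo length was proposed in \cite[\S7]{NotM} as a possible model without a $3$-ladder of cardinality $\aleph_2$. Our second theorem confirms this, and covers the other classical iterations that add no Cohen reals.

\begin{maintheorem}\label{thm:B}
Let $\kappa$ be Mahlo and let $\bP_\kappa$ be a countable support iteration which forces $\kappa=\aleph_2$, with $\bP_\beta\in V_\kappa$ for $\beta<\kappa$. Suppose that each iterand is Sacks, Silver, Miller, Laver, Mathias or random forcing, or is $\sigma$-closed. Then there is no lower finite lattice of breadth at most $3$ and cardinality $\aleph_2$ in $V^{\bP_\kappa}$, nor in any further extension by a measure algebra.
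\end{maintheorem}

The large cardinal here is optimal. Taking collapses as iterands and then adding random reals, we get a negative answer with $\covN=2^{\aleph_0}$ arbitrarily large. So each covering number separately is powerless. Our last theorem shows that their minimum is not. Following \cite{NotM}, an $n$-ladder is \emph{maximal} if no $n$-ladder contains a copy of it as a proper ideal.

\begin{maintheorem}\label{thm:C}
Let $n\ge2$. If $\covM\ge\aleph_n$ and $\covN\ge\aleph_n$, then every maximal $(n+1)$-ladder has cardinality $\aleph_n$. In particular, there is an $(n+1)$-ladder of cardinality $\aleph_n$.
\end{maintheorem}

\begin{maincorollary}\label{cor:D}
Assume that a measurable cardinal is consistent. Let $\mathfrak x$ be one of the nine entries of Cicho\'n's diagram other than $\addM$. Then $\mathsf{ZFC}+\mathfrak x>\aleph_1$ proves that there is a $3$-ladder of cardinality $\aleph_2$ if and only if $\mathfrak x$ is $\addN$.
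\end{maincorollary}

We do not settle the case of $\addM$; see Question~\ref{q:add}.

Both negative results contradict local finiteness in the same way. We build a condition under which finitely many parameters take turns in adding new points to the closure of a finite set, and never stop. In Theorem~\ref{thm:B}, one turn is linked to the next by a chain of the kind used by Notaro in \cite{NotD}, and finitely additive measures replace the $\sigma$-closure of the collapse. In Theorem~\ref{thm:A}, such a chain would depend on the Cohen reals, so we link the turns with a normal measure instead. That argument makes no use of the breadth, and it produces independent sets of every finite size.

Section~\ref{sec:prel} translates the problem into the language of closure operators. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}. Section~\ref{sec:open} lists what is left open.

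\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Our set-theoretic notation follows \cite{Jech}. For cardinal characteristics and the classical forcing notions, see \cite{BJ}. We write $q\le p$ when $q$ is stronger than $p$, and $\RO(\bQ)$ for the Boolean completion of $\bQ$. Recall that $\mu<\covM$ if and only if any $\mu$ dense subsets of a countable poset are met by a filter.

\subsection{Breadth and closure operators}
A lattice has \emph{breadth at most $n$} if the join of any nonempty finite set is already the join of at most $n$ of its members.

All closure operators are finitary. A closure operator $\cl$ is \emph{locally finite} if finite sets have finite closures. A finite set $S$ is \emph{independent over $A$} if $s\notin\cl(A\cup(S\setminus\{s\}))$ for each $s\in S$. It is \emph{independent} if it is independent over $\emptyset$.

\begin{lemma}\label{lem:closure}
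If there is a lower finite lattice of breadth at most $n$ and cardinality at least $\aleph_2$, then there is a locally finite closure operator on $\omega_2$ with no independent set of size $n+1$.
\end{lemma}
\begin{proof}
Passing to the ideal generated by $\aleph_2$ elements, we may assume that the lattice has cardinality $\aleph_2$. Let $\cl(A)$ be the least ideal containing $A$. This operator is locally finite. In a set of size $n+1$, some member lies below the join of the others, so the set is not independent.
\end{proof}

We also need the following case of Kuratowski's theorem \cite{Kur}.

\begin{theorem}[Kuratowski]\label{thm:kur}
If $|X|\ge\aleph_2$ and $f:[X]^2\to[X]^{<\omega}$, then there is $Z\in[X]^3$ such that $a\notin f(Z\setminus\{a\})$ for every $a\in Z$.
\end{theorem}

\section{Ladders and Martin's Axiom for countable posets}\label{sec:A}

Throughout this section $\kappa$ is measurable and $U$ is a normal measure on $\kappa$.

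\subsection{The forcing}
For a set $X$, let $\bF_X$ consist of the countable partial functions from $X$ to $2^{<\omega}\setminus\{\emptyset\}$. We let $q\le p$ if $\dom q\supseteq\dom p$ and $q(\gamma)\supseteq p(\gamma)$ for all $\gamma\in\dom p$, with equality for all but finitely many $\gamma\in\dom p$. This is the pseudo-product of \cite[\S2]{FSS}. Put
\[
\bP_X=\Coll(\omega_1,{<}\kappa)\times\bF_X .
\]

\begin{lemma}\label{lem:basic}
If $\lambda=\lambda^{\aleph_0}\ge\kappa$, then $\bP_\lambda$ is $\kappa$-cc, preserves $\omega_1$, and forces $\kappa=\aleph_2$ and $\covM=2^{\aleph_0}=\lambda$.
\end{lemma}
\begin{proof}
The chain condition follows from the $\Delta$-system lemma. Work in the extension by the collapse, where $\mathsf{CH}$ holds, $\kappa=\aleph_2$, and $\bF_\lambda$ is unchanged. By \cite[\S2]{FSS}, $\bF_\lambda$ preserves $\omega_1$, is $\aleph_2$-cc, and factors as $\bF_X\times\bF_{\lambda\setminus X}$. Moreover, each real that it adds is added by $\bF_X$ for some countable $X$.

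For such an $X$, the poset $\bF_X$ is countable below every condition with domain $X$, so it preserves $\mathsf{CH}$. Hence $2^{\aleph_0}\le\lambda$ in the final model. By the chain condition, any family of fewer than $\lambda$ reals lies in the extension by some $\bF_Y$ with $|Y|<\lambda$. A coordinate outside $Y$ adds a Cohen real over that extension. Hence $\covM\ge\lambda$.
\end{proof}

By Lemmas~\ref{lem:closure} and \ref{lem:basic}, Theorem~\ref{thm:A} follows from the next statement.

\begin{theorem}\label{thm:Amain}
For $\lambda\ge\kappa$, $\bP_\lambda$ forces that every locally finite closure operator on $\kappa$ has independent sets of every finite size.
\end{theorem}

By the $\kappa$-cc, such an operator is added by a factor $\bP_X$ with $|X|=\kappa$. So we may assume that $\lambda=\kappa$. Write $\bP=\bP_\kappa$, and fix a $\bP$-name $\cl$ for a locally finite closure operator on $\kappa$.

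We view a condition as a single countable function on the disjoint union of $\kappa\times\omega_1$ and $\kappa$. Its \emph{support} is the set of $\gamma<\kappa$ such that $\gamma$, or some pair $(\gamma,\xi)$, is in its domain. Restriction to a set of ordinals refers to supports.

We call $q$ a \emph{direct extension} of $p$ if $q\supseteq p$ as functions. A \emph{modification} of $p$ is an extension of $p$ with the same domain. Thus a modification lengthens finitely many Cohen stems and changes nothing else. A condition has only countably many modifications, and each of its extensions is a direct extension of one of them.

\subsection{Patterns}
We identify finite subsets of $\kappa$ with increasing tuples, and the notation $(\bar a,\bar b)$ presupposes that $\max\bar a<\min\bar b$. A statement holds for \emph{almost all} $\bar a\in[\kappa]^t$ if it holds on $[A]^t$ for some $A\in U$. By Rowbottom's theorem, this defines a $\kappa$-complete ultrafilter on $[\kappa]^t$, which is the $t$-th Fubini power of $U$. Adding or deleting dummy variables does not affect whether a statement holds almost everywhere. For any $f:[\kappa]^s\to\kappa$, we have $f(\bar a)<\min\bar b$ for almost all $(\bar a,\bar b)$.

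\begin{lemma}\label{lem:normal}
For every $w:[\kappa]^{s+t}\to\bP$, where $t\ge1$, there is $w_0:[\kappa]^s\to\bP$ such that $w(\bar a,\bar b)\rest\min\bar b=w_0(\bar a)$ for almost all $(\bar a,\bar b)$.
\end{lemma}
\begin{proof}
Fix $\bar a$. For inaccessible $b=\min\bar b$, the restriction belongs to $V_b$. By $\kappa$-completeness, it is almost everywhere a function of $b$ alone. By normality, this function is constant on a set in $U$.
\end{proof}

For $t\ge1$, a \emph{$t$-pattern} is a function $q:[\kappa]^t\to\bP$ such that $q(\bar b)$ is supported on $[\min\bar b,\kappa)$. Patterns are considered modulo equality almost everywhere. Extension, direct extension and modification of patterns are defined pointwise almost everywhere.

If $\rho\in\bP$ and $q_1,\dots,q_k$ are patterns, then for almost all $(\bar b_1,\dots,\bar b_k)$ the conditions $\rho,q_1(\bar b_1),\dots,q_k(\bar b_k)$ are supported on successive intervals. Their union is then a condition. For a sequence $\bar\pi=(\pi_1,\dots,\pi_l)$ of $1$-patterns, we write $\bar\pi(\bar a)=\bigcup_i\pi_i(a_i)$.

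A \emph{frame} is a finite sequence consisting of one condition and some patterns. Frames of the same shape are compared entry by entry. If $\mathbf q\subseteq\mathbf r$ and $\mathbf s$ is a modification of $\mathbf q$, we let $\mathbf r*\mathbf s$ be the modification of $\mathbf r$ which agrees with $\mathbf s$ on the domain of $\mathbf q$ and with $\mathbf r$ elsewhere.

For a pattern $q$, fix an enumeration of each $\dom q(\bar b)$. Then a modification of $q(\bar b)$ is coded by a finite partial map from $\omega$ to $2^{<\omega}$. By countable completeness, such a code is constant almost everywhere, even when it depends on further variables. This and countable completeness give the following facts.
\begin{enumerate}[(P1)]
\item A frame has countably many modifications.
\item If $\mathbf q_0\subseteq\mathbf q_1\subseteq\cdots$, then $\mathbf q_\omega=\bigcup_n\mathbf q_n$ is a frame. Each modification of $\mathbf q_\omega$ has the form $\mathbf q_\omega*\mathbf s$, where $\mathbf s$ is a modification of some $\mathbf q_n$.
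\end{enumerate}

The next lemma uses the bookkeeping argument of \cite[\S2]{FSS}.

\begin{lemma}\label{lem:pigeon}
Let $\mathbf q$ be a frame, and let $E$ be a set of frames of the same shape such that $\mathbf r\in E$ whenever some direct extension of $\mathbf r$ is in $E$. If every direct extension of $\mathbf q$ has a modification in $E$, then there is $\mathbf r\le\mathbf q$ all of whose direct extensions are in $E$.
\end{lemma}
\begin{proof}
Suppose not. We build $\mathbf q=\mathbf q_0\subseteq\mathbf q_1\subseteq\cdots$. By (P1), we can arrange that every modification $\mathbf s$ of every $\mathbf q_i$ is treated at some step $n\ge i$. At that step, choose a direct extension $\mathbf r\notin E$ of $\mathbf q_n*\mathbf s$. Let $\mathbf q_{n+1}$ agree with $\mathbf q_n$ on the domain of the latter, and with $\mathbf r$ elsewhere. Then $\mathbf q_{n+1}*\mathbf s=\mathbf r\notin E$, and so $\mathbf q_\omega*\mathbf s\notin E$. By (P2), no modification of $\mathbf q_\omega$ is in $E$, a contradiction.
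\end{proof}

\subsection{Independent sets}
Local finiteness is used only in the following proposition. Informally, it says that two types of tuples cannot keep generating each other.

\begin{proposition}\label{prop:nopath}
Let $l,t\ge1$. Consider frames $(\rho,\bar\pi^0,\bar\pi^1,\bar q^{\,0},\bar q^{\,1})$, where $\rho\in\bP$, each $\bar\pi^e$ is a sequence of $l$ many $1$-patterns, and each $\bar q^{\,e}$ is a sequence of $l$ many $t$-patterns. Every such frame has an extension which satisfies the following for some $e\in\{0,1\}$. For almost all $(\bar a,\bar c,\bar b_1,\dots,\bar b_l)$, where $|\bar a|=|\bar c|=l$ and $|\bar b_j|=t$,
\begin{equation}\tag{$*_e$}
\rho\cup\bar\pi^e(\bar a)\cup\bar\pi^{1-e}(\bar c)\cup\bigcup_{j=1}^l q^e_j(\bar b_j)\ \Vdash\ \exists j\ \big(c_j\notin\cl(\bar a\cup\bar b_j)\big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that no extension of the frame $\mathbf q$ satisfies $(*_0)$ or $(*_1)$. Let $E_e$ be the set of frames for which there are $\bP$-valued functions $r,v_1,\dots,v_l$ such that, for each $j$ and almost all $(\bar a,c,\bar b)$:
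\begin{enumerate}[(a)]
\item $r(\bar a)\supseteq\rho\cup\bar\pi^e(\bar a)$;
\item $v_j(\bar a,c,\bar b)\rest c=r(\bar a)$ and $v_j(\bar a,c,\bar b)\supseteq\pi^{1-e}_j(c)\cup q^e_j(\bar b)$;
\item $v_j(\bar a,c,\bar b)\Vdash c\in\cl(\bar a\cup\bar b)$.
\end{enumerate}
If a direct extension of a frame is in $E_e$, then so is the frame, with the same witnesses. Also, $E_e$ is closed under modifications, since we can lengthen the same stems in the witnesses.

\begin{claim}
Every extension of $\mathbf q$ has a modification in $E_0\cap E_1$.
\end{claim}
\begin{proof}
As $E_0$ is closed under modifications, it suffices to treat each $e$ separately. Take an extension of $\mathbf q$. Since $(*_e)$ fails for it, for almost all tuples the condition displayed in $(*_e)$ has an extension $w=w(\bar a,\bar c,\bar b_1,\dots,\bar b_l)$ which forces $c_j\in\cl(\bar a\cup\bar b_j)$ for all $j$. The codes of the stem changes that $w$ makes in the finitely many pieces of the displayed condition are constant almost everywhere. So, after modifying the frame, we may assume that $w$ is a direct extension of the displayed condition. By Lemma~\ref{lem:normal}, $w\rest c_1=r_0(\bar a)$ almost everywhere, for some function $r_0$.

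We define $r_0\subseteq r_1\subseteq\dots\subseteq r_l$. Suppose that $r_{j-1}$ is given. For almost all tuples, $r_{j-1}(\bar a)$ is supported below $c_1$ and directly extends $w\rest c_1$. Thus $r_{j-1}(\bar a)\cup w$ is a condition forcing $c_j\in\cl(\bar a\cup\bar b_j)$. Deleting dummy variables, we see that for almost all $(\bar a,c,\bar b)$ there is a condition
\[
v'_j(\bar a,c,\bar b)\supseteq r_{j-1}(\bar a)\cup\pi_j^{1-e}(c)\cup q^e_j(\bar b)
\]
which forces $c\in\cl(\bar a\cup\bar b)$. By Lemma~\ref{lem:normal}, there is $r_j\supseteq r_{j-1}$ such that $v'_j\rest c=r_j(\bar a)$ almost everywhere. In the end, $r=r_l$ and $v_j=r_l(\bar a)\cup v'_j$ satisfy (a)--(c).
\end{proof}

By Lemma~\ref{lem:pigeon}, there is a frame $(\rho,\bar\pi^0,\bar\pi^1,\bar q^{\,0},\bar q^{\,1})$ all of whose direct extensions lie in $E_0\cap E_1$. We use it to force an infinite closure.

We construct $l$-tuples $\bar a_0,\bar a_1,\dots$, each lying above the previous one, and conditions $\rho=\rho_0\subseteq\rho_1\subseteq\cdots$. For $1\le j\le l$, we also construct $1$-patterns $\sigma_{n,j}$, $t$-patterns $q_{n,j}$, and functions $u_{n,j}(c,\bar b)$. Start with
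\[
\sigma_{0,j}=\pi^0_j,\qquad q_{0,j}=q^0_j,\qquad q_{-1,j}=q^1_j,\qquad u_{0,j}(c,\bar b)=q^1_j(\bar b).
\]
Writing $e=n\bmod 2$, we maintain the following.
\begin{enumerate}[(i)]
\item $\sigma_{n,j}\supseteq\pi^e_j$, and $q_{n,j}\supseteq q_{n-2,j}$ if $n>0$. In particular, $q_{n,j}\supseteq q^e_j$.
\item For almost all $c$, $u_{n,j}(c,\cdot)$ is a $t$-pattern which directly extends $q_{n-1,j}$.
\item If $n>0$, then for almost all $(c,\bar b)$,
\[
\rho_n\cup\sigma_{n,j}(c)\cup u_{n,j}(c,\bar b)\Vdash c\in\cl(\bar a_{n-1}\cup\bar b).
\]
\end{enumerate}

At step $n$, replace $\rho$, $\pi^e_j$ and $q^e_j$ in our frame by $\rho_n$, $\sigma_{n,j}$ and $q_{n,j}$. By (i), the result is a direct extension, so it lies in $E_e$. Let $r,v_1,\dots,v_l$ witness this. By (b) and Lemma~\ref{lem:normal}, almost everywhere we can write
\[
v_j(\bar a,c,\bar b)=r(\bar a)\cup\sigma_j(\bar a,c)\cup u_j(\bar a,c,\bar b),
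\]
where the second piece is supported on $[c,\min\bar b)$ and the third on $[\min\bar b,\kappa)$.

Choose $\bar a_n=(a_{n,1},\dots,a_{n,l})$ above the earlier tuples so that two requirements are met. First, with $\bar a=\bar a_n$, this decomposition and (a)--(c) hold for almost all $(c,\bar b)$. Second, with $c=a_{n,j}$, (ii) holds, and (iii) holds for almost all $\bar b$. Almost every tuple meets both. Put
\begin{align*}
\rho_{n+1}&=r(\bar a_n), & \sigma_{n+1,j}&=\sigma_j(\bar a_n,\cdot),\\
q_{n+1,j}&=u_{n,j}(a_{n,j},\cdot), & u_{n+1,j}&=u_j(\bar a_n,\cdot,\cdot).
\end{align*}
Then (i)--(iii) hold at $n+1$. Moreover, $\rho_{n+1}\supseteq\rho_n\cup\sigma_{n,j}(a_{n,j})$ by (a). So for $n>0$ and almost all $\bar b$, (iii) gives
\begin{equation}\label{eq:edge}
\rho_{n+1}\cup q_{n+1,j}(\bar b)\Vdash a_{n,j}\in\cl(\bar a_{n-1}\cup\bar b).
\end{equation}

Let $\rho_\omega=\bigcup_n\rho_n$, and let $q^e_{\omega,j}$ be the union of the $q_{n,j}$ with $n\equiv e\pmod 2$. Choose $2l$ tuples $\bar b^e_j$ one after another, each above the supports of $\rho_\omega$ and of the conditions $q^{e'}_{\omega,j'}(\bar b^{e'}_{j'})$ already obtained. By countable completeness, we may require that at $\bar b^e_j$ the relevant $q_{n,j}$ form an increasing sequence, and that \eqref{eq:edge} holds there whenever $n+1\equiv e\pmod 2$.

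Let $B$ be the union of these $2l$ tuples. The condition $\rho_\omega\cup\bigcup_{e,j}q^e_{\omega,j}(\bar b^e_j)$ forces $\bar a_n\subseteq\cl(\bar a_{n-1}\cup B)$ for all $n>0$. Hence it forces that $\cl(\bar a_0\cup B)$ is infinite, a contradiction.
\end{proof}

\begin{proposition}\label{prop:indep}
For all $m\ge0$ and $l\ge1$ there is $t=t(m,l)\ge1$ with the following property. Given $\rho\in\bP$ and $1$-patterns $\bar\pi=(\pi_1,\dots,\pi_l)$, there are $\rho'\le\rho$, $\bar\pi'\le\bar\pi$ and a $t$-pattern $q$ such that, for almost all $(\bar a,\bar b)$,
\[
\rho'\cup\bar\pi'(\bar a)\cup q(\bar b)\Vdash\text{some $m$-element subset of $\bar b$ is independent over $\bar a$}.
\]
\end{proposition}
\begin{proof}
We use induction on $m$, for all $l$ at once. The case $m=0$ is trivial. Assume the statement for $m$, let $t=t(m,2l)$, and let $\rho$ and $\bar\pi$ be given.

Apply the induction hypothesis to $\rho$ and the concatenation $\bar\pi{}^\frown\bar\pi$. This gives an extension of $\rho$, sequences $\bar\pi^0,\bar\pi^1\le\bar\pi$, and a $t$-pattern $q^0$. Apply it again, to the new condition and to $\bar\pi^1{}^\frown\bar\pi^0$. This extends these objects further and gives a $t$-pattern $q^1$. Set $q^e_j=q^e$ for all $j$, and extend the resulting frame by Proposition~\ref{prop:nopath}. We obtain a frame $(\rho',\bar\pi^0,\bar\pi^1,\bar q^{\,0},\bar q^{\,1})$ satisfying $(*_e)$ for some $e$. Define
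\[
\bar\pi'=\bar\pi^e,\qquad q(\bar c,\bar b_1,\dots,\bar b_l)=\bar\pi^{1-e}(\bar c)\cup\bigcup_j q^e_j(\bar b_j).
\]
Thus $q$ is an $(l+lt)$-pattern.

The conclusions of the induction hypothesis persist under extensions. So, for almost all tuples, $\rho'\cup\bar\pi'(\bar a)\cup q(\bar c,\bar b_1,\dots,\bar b_l)$ forces that each $\bar b_j$ has an $m$-element subset $S_j$ which is independent over $\bar a\cup\bar c$. By $(*_e)$, it also forces that $c_j\notin\cl(\bar a\cup\bar b_j)$ for some $j$. For this $j$, the set $S_j\cup\{c_j\}$ is independent over $\bar a$. So we may take $t(m+1,l)=l+lt$.
\end{proof}

By Proposition~\ref{prop:indep}, for every $m$, densely many conditions force the existence of an independent set of size $m$. This proves Theorem~\ref{thm:Amain}, and with it Theorem~\ref{thm:A}.

\section{Ladders and countable support iterations}\label{sec:B}

\subsection{Tame forcing}
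In this section, a \emph{mean} on a forcing $\bQ$ is a finitely additive probability measure on $\RO(\bQ)$. Put $\varepsilon_n=2^{-n-2}$.

\begin{definition}
A separative forcing $\bQ$, with reflexive relations ${\le_n}\subseteq{\le}$ for $n<\omega$, is \emph{tame} if the following hold.
\begin{enumerate}[(T1)]
\item If $p_{n+1}\le_np_n$ for all $n\ge n_0$, then $\{p_n:n\ge n_0\}$ has a lower bound.
\item If $q\le_np$ and $M\prec H_\theta$ is countable and contains the relevant objects, then there is an $(M,\bQ)$-generic $q'\le q$ with $q'\le_np$.
\item For all $p$ and $n$ there is a mean $\nu$ on $\bQ$ such that every $e\in\RO(\bQ)$ with $\nu(e)<\varepsilon_n$ is incompatible with some $q\le_np$.
\end{enumerate}
\end{definition}

Tame forcings are proper by (T2).

\begin{lemma}\label{lem:examples}
The iterands allowed in Theorem~\ref{thm:B} are tame, up to forcing equivalence.
\end{lemma}
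\begin{proof}
For a $\sigma$-closed forcing, let $\le_n$ be $\le$, and let $\nu$ be a two-valued mean with $\nu(p)=1$.

For random forcing, let $q\le_np$ mean that $q\le p$ and that $q$ has at least $1-\varepsilon_n$ times the measure of $p$. Then (T1) holds because $\prod_n(1-\varepsilon_n)>0$, and (T2) holds with $q'=q$. For (T3), take the measure conditioned on $p$.

For the other five forcings, use the usual Axiom A orderings; see \cite[\S7]{Bau} and \cite[Chapter 7]{BJ}. For Miller and Laver forcing, we mean the orderings that fix the first $n$ splitting nodes in the canonical enumeration. Axiom A gives (T1) and (T2).

In each case, the part of $p$ fixed by $\le_n$ divides $p$ into at most $2^{n+1}$ pieces. A name for an element of a finite set can be decided on each piece in turn without disturbing that part. For Miller, Laver and Mathias forcing, this is pure decision. Hence, for each finite subalgebra $A\subseteq\RO(\bQ)$, some $q_A\le_np$ lies below the join of at most $2^{n+1}$ atoms of $A$. Let $\nu_A$ be the uniform measure on these atoms, and let $\nu$ be the limit of the $\nu_A$ along a fine ultrafilter. If $\nu(e)<\varepsilon_n$, then $\nu_A(e)=0$ for some $A\ni e$, and $q_A$ is incompatible with $e$.
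\end{proof}

If $\nu$ is a mean on $\bQ$ and $\dot x$ names a real in $[0,1]$, put
\[
\int\dot x\,d\nu=\lim_{k\to\infty}\sum_{i\le k}\frac ik\,\nu\big(\bv{i\le k\dot x<i+1}\big).
\]
This integral is monotone and additive, and it satisfies Markov's inequality $\varepsilon\cdot\nu(\bv{\dot x\ge\varepsilon})\le\int\dot x\,d\nu$. If $\dot\nu'$ names a mean on $\dot{\mathbb R}$, then $(\nu*\dot\nu')(e)=\int\dot\nu'(e)\,d\nu$ defines a mean on $\bQ*\dot{\mathbb R}$. Here we identify $e$ with a $\bQ$-name for an element of $\RO(\dot{\mathbb R})$.

For conditions in an iteration and a finite set $F$ of coordinates, write $q\le_{F,n}p$ if $q\le p$ and $q\rest\gamma\Vdash q(\gamma)\le_np(\gamma)$ for each $\gamma\in F$.

\begin{lemma}\label{lem:iteration}
Let $\bP$ be a countable support iteration of tame forcings.
\begin{enumerate}[\upshape(1)]
\item Suppose that $p_{n+1}\le_{F_n,n}p_n$ for all $n$, and that the finite sets $F_n$ increase and cover the supports of all the $p_n$. Then the $p_n$ have a lower bound.
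\item For all $p$, $F$ and $n$ there is a mean $\nu$ on $\bP$ with the following property. If $\nu(e)<\varepsilon_n^{|F|}$, then for club many countable $M\prec H_\theta$ there is an $(M,\bP)$-generic $q\le_{F,n}p$ which is incompatible with $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), define the lower bound $q$ by recursion on the coordinates $\gamma\in\bigcup_nF_n$. The condition $q\rest\gamma$ forces $p_{n+1}(\gamma)\le_np_n(\gamma)$ for all large $n$, so (T1) supplies $q(\gamma)$.

We prove (2) by induction on $|F|$, for iterations of all lengths. If $F=\emptyset$, take a two-valued mean with $\nu(p)=1$ and use properness.

Otherwise, let $\gamma=\max F$ and factor $\bP$ as $\bP_\gamma*\dot\bQ_\gamma*\dot{\mathbb R}$. Let $\nu_0$ be given by the induction hypothesis for $p\rest\gamma$ and $F\setminus\{\gamma\}$. Let $\dot\nu_1$ name a mean given by (T3) for $p(\gamma)$. Let $\dot\nu_2$ name a two-valued mean on $\dot{\mathbb R}$ which gives the rest of $p$ measure one. Put $\nu=(\nu_0*\dot\nu_1)*\dot\nu_2$.

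Suppose that $\nu(e)<\varepsilon_n^{|F|}$, and put $e_1=\bv{\dot\nu_2(e)=1}\in\RO(\bP_{\gamma+1})$. Then $\nu(e)=\int\dot\nu_1(e_1)\,d\nu_0$. By Markov's inequality, $d=\bv{\dot\nu_1(e_1)\ge\varepsilon_n}$ satisfies $\nu_0(d)<\varepsilon_n^{|F|-1}$. So, for club many $M$ containing all these objects, there is an $(M,\bP_\gamma)$-generic $q_0\le_{F\setminus\{\gamma\},n}p\rest\gamma$ which is incompatible with $d$.

By (T3), elementarity and (T2), $q_0$ forces that some $M[\dot G_\gamma]$-generic $\dot q_1\le_np(\gamma)$ is incompatible with $e_1$. The condition $q_0{}^\frown\dot q_1$ is $(M,\bP_{\gamma+1})$-generic and forces $\dot\nu_2(e)=0$. Hence it forces that there is $\dot s\in\bP\cap M$ below $p$, incompatible with $e$, and with $\dot s\rest(\gamma+1)\in\dot G_{\gamma+1}$. By the proper iteration lemma \cite[Lemma 31.17]{Jech}, there is an $(M,\bP)$-generic $q$ with $q\rest(\gamma+1)=q_0{}^\frown\dot q_1$ which forces $\dot s\in\dot G$. By separativity $q\le p$, and $q$ is as required.
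\end{proof}

\subsection{The alternation argument}
By Lemmas~\ref{lem:closure} and \ref{lem:examples}, Theorem~\ref{thm:B} follows from the next statement.

\begin{theorem}
Let $\kappa$ be Mahlo, and let $\bP_\kappa$ be a countable support iteration of tame forcings with $\bP_\beta\in V_\kappa$ for $\beta<\kappa$. Let $\dot\bB$ name a probability algebra, possibly trivial. Then $\bP_\kappa*\dot\bB$ forces that every locally finite closure operator on $\kappa$ has an independent set of size $4$.
\end{theorem}
\begin{proof}
Suppose that $(p_0,\dot b)$ forces $\cl$ to be a counterexample. Conditioning the measure on $\dot b$, we may assume that $\dot b=1$. For a statement $\varphi$ about $\cl$, let $\Pr(\varphi)$ be the $\bP_\kappa$-name for the measure of its Boolean value in $\dot\bB$. For finite $y\subseteq\kappa$, let $C(y)$ name the countable set $\{a:\Pr(a\in\cl(y))>0\}$.

The forcing $\bP_\kappa$ is $\kappa$-cc. So there is a stationary set $S$ of inaccessible $\alpha<\kappa$ such that:
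\begin{itemize}
\item $p_0\in\bP_\alpha$, and $\bP_\beta\in V_\alpha$ for all $\beta<\alpha$;
\item for all finite $y,H\subseteq\alpha$, both $C(y)$ and $\Pr(\cl(y)\subseteq H)$ are equivalent to $\bP_\alpha$-names, and $C(y)\subseteq\alpha$ is forced.
\end{itemize}

Fix $\alpha\in S$ and a generic $G_\alpha\ni p_0$, and work in $W=V[G_\alpha]$. As $\bP_\alpha$ is proper and $\alpha$-cc, $\alpha$ is a regular cardinal $\ge\aleph_2$ in $W$. The quotient $\bQ=\bP_\kappa/G_\alpha$ is equivalent to a countable support iteration of tame forcings indexed by $[\alpha,\kappa)$; see \cite[\S5]{Bau}. For finite $y\subseteq\alpha$, write
\[
\cl_\alpha(y)=\cl(y\cup\{\alpha\})\cap\alpha.
\]

\begin{claim}\label{cl:threshold}
Given $q\in\bQ$, $F$, $n$ and $\eta>0$, every sufficiently large $y\in[\alpha]^{<\omega}$ has the following property. For each finite $H\subseteq\alpha$ there are $q'\le_{F,n}q$ and a countable $K\subseteq\alpha$ such that
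\[
q'\Vdash\Pr(\cl_\alpha(y)\subseteq H)<\eta\ \text{ and }\ \Pr(\cl_\alpha(y)\subseteq K)=1.
\]
\end{claim}
\begin{proof}
Take $\nu$ from Lemma~\ref{lem:iteration}(2), and let $\nu^+=\nu*\Pr$, a mean on $\bQ*\dot\bB$. Define
\[
\phi(y)=\sup\big\{\nu^+(\bv{\cl_\alpha(y)\subseteq H}):H\in[\alpha]^{<\omega}\big\}.
\]
This function decreases as $y$ grows. We show that its infimum $\delta$ is $0$.

Otherwise, choose $y_0$ with $\phi(y_0)<1.1\,\delta$. For each $u\in[\alpha]^2$, choose a finite $f(u)\subseteq\alpha$ such that $e_u=\bv{\cl_\alpha(y_0\cup u)\subseteq f(u)}$ has $\nu^+(e_u)>0.9\,\delta$. Let $Z\in[\alpha]^3$ be given by Theorem~\ref{thm:kur} for $f$. The three values $e_u$ with $u\in[Z]^2$ lie below $\bv{\cl_\alpha(y_0)\subseteq\bigcup_{u\in[Z]^2}f(u)}$, whose mean is less than $1.1\,\delta$. So their meet has mean at least $0.5\,\delta$, and is nonzero. This meet forces $a\notin\cl((Z\setminus\{a\})\cup\{\alpha\})$ for each $a\in Z$. Also, $\cl(Z)\subseteq\alpha$ is forced. So it forces $Z\cup\{\alpha\}$ to be independent, a contradiction.

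Now let $y$ be so large that $\phi(y)<\eta\,\varepsilon_n^{|F|}$. For each finite $H$, Markov's inequality shows that $d=\bv{\Pr(\cl_\alpha(y)\subseteq H)\ge\eta}$ has $\nu(d)<\varepsilon_n^{|F|}$. Take an $(M,\bQ)$-generic $q'\le_{F,n}q$ incompatible with $d$, where $M$ contains the name $C(y\cup\{\alpha\})$. Let $K=M\cap\alpha$.
\end{proof}

The next claim is a version of Notaro's result in \cite{NotD} that, in a lattice attaining Ditor's bound, a small ideal becomes a chain after it is joined with a suitable element.

\begin{claim}\label{cl:chain}
For each countable $X\subseteq\alpha$ there is $\bar c\in[\alpha]^2$ with the following property. For every finite $y\subseteq X$ and $\eta>0$, there is a finite $H\subseteq X$ such that $\bQ$ forces
\[
\Pr\big(y\subseteq\cl(\{v\}\cup\bar c)\text{ for all }v\in X\setminus H\big)>1-\eta.
\]
\end{claim}
\begin{proof}
The function $C\rest[\alpha]^{<\omega}$ belongs to $W$. For $c<\alpha$, let $g(c)$ be the countable set $\bigcup_{u,v\in X}C(\{u,v,c\})$. Take $I\subseteq\alpha\setminus X$ of size $\aleph_1$. Pick $c_2<\alpha$ outside $X\cup I\cup\bigcup_{c\in I}g(c)$, and then pick $c_1\in I\setminus g(c_2)$. Let $\bar c=\{c_1,c_2\}$.

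For distinct $u,v\in X$, it is forced that neither $c_i$ is in the closure of the other three members of $\{u,v,c_1,c_2\}$. Since this set is not independent, it is forced that
\begin{equation}\label{eq:chain}
u\in\cl(\{v\}\cup\bar c)\quad\text{or}\quad v\in\cl(\{u\}\cup\bar c).
\end{equation}
The numbers $\Pr(\cl(y\cup\bar c)\subseteq H')$, for finite $H'\subseteq\alpha$, are computed in $W$, and their supremum is $1$. Choose $H'$ for which this number exceeds $1-\eta$, and let $H=H'\cap X$. On the corresponding event, the second alternative in \eqref{eq:chain} fails whenever $u\in y$ and $v\in X\setminus H$. So the first one holds.
\end{proof}

Still in $W$, take a countable $N\prec H_\theta$ containing $\alpha$, the iteration $\bQ$ and our names. Let $X=N\cap\alpha$, and take $\bar c$ from Claim~\ref{cl:chain}. Let $F_n$ consist of the first $n$ members of an enumeration of $N\cap[\alpha,\kappa)$, and let $\eta_n=2^{-n-3}$.

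We build conditions $q_n\in N$ and finite sets $y_n,H_n\subseteq X$, starting with $q_0=q_1=1$. As soon as $q_n$ is known, choose $y_n\in N$ with $|y_n|\ge n$ as in Claim~\ref{cl:threshold}, for $q_n$, $F_n$, $\lfloor n/2\rfloor$ and $\eta_n$. At step $n$, both $y_n$ and $y_{n+1}$ are known. Choose $H_n$ by Claim~\ref{cl:chain}, so that $\bQ$ forces
\begin{equation}\label{eq:link}
\Pr\big(y_{n+1}\subseteq\cl(\{v\}\cup\bar c)\text{ for all }v\in X\setminus H_n\big)>1-\eta_n.
\end{equation}
Since $H_n\in N$, we can find in $N$ a condition $q_{n+2}\le_{F_n,\lfloor n/2\rfloor}q_n$ and a set $K$ as in Claim~\ref{cl:threshold}, for $y_n$ and $H_n$. Then $K\subseteq X$, so $q_{n+2}$ forces
\begin{equation}\label{eq:jump}
\Pr\big(\cl(y_n\cup\{\alpha\})\text{ meets }X\setminus H_n\big)>1-\eta_n.
\end{equation}
By Lemma~\ref{lem:iteration}(1), the even-indexed $q_n$ have a lower bound, and so do the odd-indexed ones.

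Return to $V$. By the $\alpha$-cc, the countable object $(X,\bar c,\langle y_n,H_n:n<\omega\rangle)$ has a $\bP_\alpha$-name $\dot d_\alpha\in V_\alpha$. So, for each $\alpha\in S$, we have such a name, a condition $p_\alpha\le p_0$ in $\bP_\alpha$, and conditions $r^0_\alpha,r^1_\alpha\in\bP_\kappa$ with $r^e_\alpha\rest\alpha=p_\alpha$. For the object named by $\dot d_\alpha$, the condition $r^e_\alpha$ forces that $|y_n|\ge n$ and \eqref{eq:link} hold for all $n$, and that \eqref{eq:jump} holds for all $n\equiv e\pmod2$.

By Fodor's lemma, $(p_\alpha,\dot d_\alpha)$ is constant on a stationary set. Choose $\alpha_0<\alpha_1$ in this set with $r^0_{\alpha_0}\in\bP_{\alpha_1}$. Then $r^0_{\alpha_0}\cup(r^1_{\alpha_1}\rest[\alpha_1,\kappa))$ extends both $r^0_{\alpha_0}$ and $r^1_{\alpha_1}$. It forces that, with probability at least $1-2\sum_n\eta_n=1/2$,
\[
y_{n+1}\subseteq\cl(y_n\cup\bar c\cup\{\alpha_0,\alpha_1\})\quad\text{for all }n.
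\]
On this event $\cl(y_0\cup\bar c\cup\{\alpha_0,\alpha_1\})$ is infinite, a contradiction.
\end{proof}

\section{Ladders from measure and category together}\label{sec:C}

Theorem~\ref{thm:C} rests on the following proposition, whose proof uses a Cohen real followed by a random real. Truss \cite{Tru} used this combination to refute the stick principle when both covering numbers exceed $\aleph_1$. Brendle \cite{Bre} derived Martin's Axiom for Cohen algebras from the additivity of measure. The proposition is close to these results and may be known, but we have no reference for it.

\begin{proposition}\label{prop:MA}
If $\mu$ is infinite and $\mu<\min\{\covM,\covN\}$, then any $\mu$ dense subsets of $\Add(\omega,\mu)$ are met by a filter.
\end{proposition}
\begin{proof}
We view $\Add(\omega,\mu)$ as the set of finite partial maps from $\mu$ to $2$, and we may assume that the dense sets are open. For each given set $D$, choose conditions $\tau^D_k$, for $k<\omega$, with pairwise disjoint domains and with the following property: $\sigma\cup\tau^D_k\in D$ for every map $\sigma:\bigcup_{i<k}\dom\tau^D_i\to2$. This is possible because at each step there are only finitely many $\sigma$ to consider. It now suffices to find $g:\mu\to2$ which, for each $D$, extends some $\tau^D_k$.

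Fix distinct reals $x_\alpha\in2^\omega$ for $\alpha<\mu$. A \emph{box} consists of integers $n$ and $N\ge2$, together with maps $t_0,\dots,t_{N-1}$ from pairwise disjoint subsets of $2^n$ to $2$. The box \emph{captures} $D$ if for each $i<N$ there is $k$ such that $\alpha\mapsto x_\alpha\rest n$ is injective on $\dom\tau^D_k$, and $t_i(x_\alpha\rest n)=\tau^D_k(\alpha)$ for all $\alpha\in\dom\tau^D_k$. For any $N\ge 2$, some box with this value of $N$ captures $D$. Indeed, use $\tau^D_0,\dots,\tau^D_{N-1}$, and take $n$ large enough to separate the finitely many reals involved.

Consider the countable poset of finite sequences of boxes $(n_j,\langle t_{j,i}:i<N_j\rangle)$ which satisfy
\[
N_{j+1}\ge\max\{2N_j,\ 2^{n_j+j+1}\},
\]
ordered by end-extension. Since $\mu<\covM$, there is an infinite sequence of this kind in which each $D$ is captured infinitely often.

Give $\Omega=\prod_jN_j$ the product of the uniform measures. For $z\in\Omega$, say that $j$ \emph{hits} $\alpha$ if $x_\alpha\rest n_j\in\dom t_{j,z(j)}$. This happens with probability at most $1/N_j$. If there is a last $j$ which hits $\alpha$, put $g_z(\alpha)=t_{j,z(j)}(x_\alpha\rest n_j)$. Otherwise, put $g_z(\alpha)=0$.

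Suppose that the $j$-th box captures $D$. Condition on the value of $z(j)$, and let $\tau^D_k$ correspond to this value. Then $g_z\supseteq\tau^D_k$, unless some $j'>j$ hits one of the at most $2^{n_j}$ points of $\dom\tau^D_k$. The probability of the latter event is at most
\[
2^{n_j}\sum_{j'>j}\frac1{N_{j'}}\le\frac{2^{n_j+1}}{N_{j+1}}\le2^{-j}.
\]
Since $j$ can be taken arbitrarily large, the set of $z$ for which $g_z$ extends no $\tau^D_k$ is null. The space $\Omega$ is an atomless standard probability space and $\mu<\covN$. Hence some $z$ avoids all these null sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:MA}, Martin's Axiom holds for $\aleph_{n-1}$ dense subsets of $\Add(\omega,\omega_{n-1})$. Notaro \cite[end of \S3]{NotM} showed that Martin's Axiom for $\aleph_m$ dense subsets of $\Add(\omega,\omega_m)$ implies that every maximal $k$-ladder has cardinality at least $\aleph_{\min\{k-1,m+1\}}$. Apply this with $m=n-1$ and $k=n+1$, and combine it with Ditor's bound. Finally, maximal $(n+1)$-ladders exist, since every $(n+1)$-ladder is an ideal of a maximal one \cite{NotM}.
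\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Since $\addN\le\min\{\covM,\covN\}$, the positive part follows from Theorem~\ref{thm:C}. The case of $\covM$ is Theorem~\ref{thm:A}.

For the other seven entries, take an iteration of Mahlo length in which Mathias forcing, random forcing and $\Coll(\omega_1,2^{\aleph_0})$ each occur cofinally often. It forces $\mathfrak b=\mathfrak s=\covN=2^{\aleph_0}=\aleph_2$. As $\mathfrak s\le\operatorname{non}(\mathcal N)$, all seven entries are equal to $\aleph_2$. By Theorem~\ref{thm:B}, there is no $3$-ladder of cardinality $\aleph_2$ in this model.
\end{proof}

\section{Open questions}\label{sec:open}

\subsection{Cardinal characteristics}
One entry of Cicho\'n's diagram is missing from Corollary~\ref{cor:D}.

\begin{question}\label{q:add}
Does $\addM>\aleph_1$ imply that there is a $3$-ladder of cardinality $\aleph_2$?
\end{question}

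A negative answer would complete the picture. Together with the last model above, it would show that a conjunction of inequalities $\mathfrak x>\aleph_1$ from the diagram yields such a ladder exactly when it implies that both covering numbers exceed $\aleph_1$.

\subsection{Consistency strength}
Theorem~\ref{thm:A} uses a measurable cardinal, while the lower bound from \cite{NotS} is a Mahlo cardinal.

\begin{question}
What is the consistency strength of $\covM>\aleph_1$ together with the nonexistence of a $3$-ladder of cardinality $\aleph_2$? Is it higher if we require $\covM>\aleph_2$?
\end{question}

\subsection{Larger breadth}
Claims~\ref{cl:threshold} and \ref{cl:chain} both depend on the breadth being at most $3$.

\begin{question}
After a Sacks or Laver iteration whose length is a measurable cardinal, does every lower finite lattice of finite breadth have cardinality at most $\aleph_1$?
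\end{question}

\end{document}
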